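\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hopf hypersurfaces of the complex hyperbolic quadric]
{Classification of Hopf hypersurfaces of the complex hyperbolic quadric with constant principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Hopf hypersurfaces with constant principal curvatures of the complex hyperbolic quadric $Q^{m*}$ ($m\geq3$), with no restriction on the number of principal curvatures. Each of them is an open part of a homogeneous hypersurface, and the same is true of every isoparametric Hopf hypersurface. We also classify the Hopf hypersurfaces whose maximal complex subbundle is integrable. Besides the canonical extensions of curves in a hyperbolic plane there is exactly one further example, and it is inhomogeneous.
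\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

The complex hyperbolic quadric $Q^{m*}=SO^o_{2,m}/(SO_2\times SO_m)$, $m\geq3$, is an irreducible Hermitian symmetric space of noncompact type and rank two. Its curvature is determined by the K\"ahler structure $(g,J)$ and by a circle bundle $\fA$ of almost product structures that anticommute with $J$. Its singular tangent vectors are of two kinds, called $\fA$-principal and $\fA$-isotropic.

Let $M$ be a connected real hypersurface of a K\"ahler manifold, with unit normal vector field $N$ and shape operator $S$. It is a \emph{Hopf hypersurface} if the Reeb vector field $\xi=-JN$ satisfies $S\xi=\alpha\xi$ for some function $\alpha$. Kimura \cite{KM} and Berndt \cite{B} proved that the Hopf hypersurfaces with constant principal curvatures of $\CC P^m$ and of $\CC H^m$, respectively, are open parts of homogeneous ones.

In $Q^{m*}$, homogeneous Hopf hypersurfaces arose from the classification of contact hypersurfaces \cite{BS,KS} and of hypersurfaces with isometric Reeb flow \cite{Suh}. Berndt \cite{B23} found a further family $M_\alpha$, $\alpha\geq0$. The closest work to ours is that of Li, Tamaru and Yao \cite{LTY}, who posed the following problem.

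\vskip2mm
\noindent{\bf Problem} (\cite{LTY}). Which Hopf hypersurfaces of $Q^{m*}$ ($m\geq3$) have constant principal curvatures?
\vskip2mm

They solved it for at most two distinct principal curvatures. For three or four they found the possible values and multiplicities, but left open whether a hypersurface with the principal curvatures of $M_\alpha$ is an open part of $M_\alpha$. The case of five or more remained open. We solve the problem completely.

\begin{theorem}\label{thm:1}
Let $M$ be a Hopf hypersurface of $Q^{m*}$ ($m\geq3$). Then $M$ has constant principal curvatures if and only if it is congruent to an open part of one of the following homogeneous hypersurfaces:
\begin{enumerate}
\item[(1)] a horosphere with $\fA$-principal center at infinity;
\item[(2)] a tube around the totally geodesic $Q^{m-1*}$;
\item[(3)] a tube around the totally geodesic real form $\R H^m$;
\item[(4)] a horosphere with $\fA$-isotropic center at infinity;
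\item[(5)] a tube around the totally geodesic $\CC H^k$, where $m=2k$;
\item[(6)] one of Berndt's hypersurfaces $M_\alpha$, $\alpha\geq0$.
\end{enumerate}
In particular, the number of distinct principal curvatures is $2$, $3$ or $4$.
\end{theorem}

A hypersurface is \emph{isoparametric} if, locally, it and its nearby parallel hypersurfaces have constant mean curvature. By \cite[Theorem 4.2]{LTY}, a Hopf hypersurface of $Q^{m*}$ with constant principal curvatures is isoparametric. This weaker hypothesis is already enough for the classification.

\begin{theorem}\label{thm:2}
Every isoparametric Hopf hypersurface of $Q^{m*}$ ($m\geq3$) is congruent to an open part of one of the hypersurfaces in Theorem \ref{thm:1}.
\end{theorem}

Let $\phi$ be the tangential part of $J$. The equation $S\phi+\phi S=0$ holds exactly when $M$ is Hopf and its maximal complex subbundle is integrable \cite[Proposition 2.2]{B23}. The hypersurfaces $M_\alpha$ satisfy it, and the classification of all solutions is recorded as an open problem in \cite[Remark 1.3]{LTY}. Our third result settles this problem too.

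\begin{theorem}\label{thm:3}
A real hypersurface $M$ of $Q^{m*}$ ($m\geq3$) satisfies $S\phi+\phi S=0$ if and only if one of the following two cases occurs:
\begin{enumerate}
\item[(1)] $M$ is locally congruent to the canonical extension $M_\Gamma$ of a regular curve $\Gamma\subset\CC H^1(-4)$ (Example \ref{ex:curve});
\item[(2)] $M$ is congruent to an open part of $M_*=\{[z]\in Q^{m*}: |z_1|=|z_3|\}$ (Example \ref{ex:star}).
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:1} starts from the Cartan formula of \cite{LTY}, which contains terms of uncontrolled sign coming from $\fA$. We show that these terms add up to zero for every principal curvature $\lambda\neq\pm1$ on the maximal $\fA$-invariant subbundle (Lemma \ref{lem:cancel}). What remains has the form of Berndt's formula in $\CC H^m$ \cite{B}, and Cartan's classical choice of an extremal principal curvature applies. If $-1$ occurs on that subbundle, we show instead that $S$ agrees there with an element of $\fA$. The structure equations can then be integrated, and they produce a fixed plane in $\R^{2,m}$. This last step also leads to Theorem \ref{thm:3}.

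\begin{remark}
All three theorems are local, and no completeness is assumed. They concern Hopf hypersurfaces only. We do not classify the non-Hopf hypersurfaces that are isoparametric or have constant principal curvatures.
\end{remark}

\begin{remark}
Cartan type identities for curvature-adapted isoparametric hypersurfaces of symmetric spaces were also obtained by Koike \cite{Ko}. In the proof of Theorem \ref{thm:2} we first use Jacobi fields to show that an angle function is constant. This strategy is familiar from products of space forms, see \cite{Ur,GMY,dLP}; for the recent classification in $\mathbb H^m\times\mathbb H^n$ see \cite{LTaY}.
\end{remark}

Section \ref{sect:2} fixes notation and recalls the basic equations. Section \ref{sect:3} describes the examples. Section \ref{sect:4} treats parallel hypersurfaces, Cartan's formulas and the integration of the structure equations. The three theorems are proved in Section \ref{sect:5}.

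\section{Preliminaries}\label{sect:2}

\subsection{The complex hyperbolic quadric}\label{sect:2.1}~

General references for this section are \cite{BS,KS,LTY}. On $\CC^{m+2}=\R^{2,m}\otimes\CC$ consider the forms
$$
b(z,w)=-z_1w_1-z_2w_2+z_3w_3+\dots+z_{m+2}w_{m+2},\qquad h(z,w)=b(z,\bar w).
$$
We realize $Q^{m*}$ as the component of $\{[z]: b(z,z)=0,\ h(z,z)<0\}$ containing $[(1,i,0,\dots,0)]$. Representatives are normalized by $h(z,z)=-1$. A representative $z$ identifies $T_{[z]}Q^{m*}$ with $\{z,\bar z\}^\perp$, on which $h$ is positive definite. Under this identification
$$
g=\re h,\qquad JX=iX,\qquad A_zX=\bar X .
$$
Replacing $z$ by $e^{i\vartheta}z$ multiplies the vector representing a given tangent vector by $e^{i\vartheta}$. Hence $A_{e^{i\vartheta}z}=e^{-2i\vartheta}A_z$, where complex scalars act through $J$. The operators $A_z$ form the circle bundle $\fA$. Each $A=A_z$ is a symmetric involution with $AJ=-JA$ and $JA\in\fA$, and
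\begin{equation}\label{eq:b}
b(X,Y)=g(AX,Y)+i\,g(JAX,Y).
\end{equation}

Choose a local lift $z$, and regard a vector field $Y$ as a $\CC^{m+2}$-valued function. There is a real $1$-form $\theta$ such that the Levi-Civita connection $\bar\nabla$ satisfies
\begin{equation}\label{eq:str}
dz(X)=X+i\theta(X)z,\qquad dY(X)=\bar\nabla_XY+i\theta(X)Y+h(Y,X)z+b(Y,X)\bar z .
\end{equation}
In particular $\bar\nabla_XA=q(X)JA$ with $q=-2\theta$. The curvature tensor is
\begin{equation}\label{eq:R}
\begin{aligned}
\bar R(X,Y)Z={}&-g(Y,Z)X+g(X,Z)Y-g(JY,Z)JX+g(JX,Z)JY+2g(JX,Y)JZ\\
&-g(AY,Z)AX+g(AX,Z)AY-g(JAY,Z)JAX+g(JAX,Z)JAY .
\end{aligned}
\end{equation}

\subsection{Real hypersurfaces of the complex hyperbolic quadric}\label{sect:2.2}~

From now on $m\geq3$, and $M$ denotes a smooth connected real hypersurface with unit normal vector field $N$. Put $\eta=g(\cdot,\xi)$ and $\cC=\ker\eta$. Then $\phi\xi=0$, $\phi=J$ on $\cC$, $\bar\nabla_XN=-SX$ and $\nabla_X\xi=\phi SX$. A superscript such as $\cC$ denotes orthogonal projection, and $\top$ denotes the projection onto $TM$. We have $A\xi=JAN$, and the Codazzi equation is
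\begin{equation}\label{eq:Cod}
\begin{aligned}
(\nabla_XS)Y-(\nabla_YS)X={}&\eta(Y)\phi X-\eta(X)\phi Y+2g(\phi X,Y)\xi\\
&+g(Y,AN)(AX)^\top-g(X,AN)(AY)^\top\\
&+g(Y,A\xi)(JAX)^\top-g(X,A\xi)(JAY)^\top .
\end{aligned}
\end{equation}

For $A\in\fA$ write
$$
AN=W+\zeta N,\qquad W\in\cC,\quad\zeta\in\CC,\qquad c=|\zeta|=|b(N,N)|,\quad s=|W| .
$$
The functions $c$ and $s$ do not depend on $A$, and $c^2+s^2=1$. The normal is \emph{$\fA$-principal} where $c=1$ and \emph{$\fA$-isotropic} where $c=0$. From $A^2=I$ we get
\begin{equation}\label{eq:AW}
AW=s^2N-\bar\zeta W .
\end{equation}
The maximal $\fA$-invariant subspace of the tangent space is $\cQ=\cC\ominus\CC W$. It is nonzero because $m\geq3$.

We call $A$ \emph{adapted} if $\zeta=c$. Where $c>0$ there is a unique adapted $A$, and it is smooth. Where $c=0$ every $A$ is adapted. If $A$ is adapted on an open set, differentiating $g(AN,N)=c$ and $g(JAN,N)=0$ gives
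\begin{equation}\label{eq:dc}
Xc=-2g(SX,W),\qquad c\,q(X)=-2g(SX,A\xi).
\end{equation}
In particular,
\begin{equation}\label{eq:ker}
SAN=SA\xi=0\ \text{ for all }A\in\fA\qquad\text{if } c\equiv0 .
\end{equation}

\begin{lemma}[cf. \cite{BS,Suh}]\label{lem:Hopf}
Let $M$ be a Hopf hypersurface, and let $P$ be the orthogonal projection onto $\CC W$. Then
\begin{equation}\label{eq:Hopf}
2SJS-\alpha(JS+SJ)+2J(I-s^2P)=0\quad\text{on }\cC .
\end{equation}
If $A$ is adapted, then
\begin{equation}\label{eq:da}
X\alpha=2c\,g(X,W),\qquad X\in\cC .
\end{equation}
Consequently, if $\alpha$ is constant, then $c\equiv0$ or $c\equiv1$.
\end{lemma}

\begin{proof}
Since $(\nabla_XS)\xi=(X\alpha)\xi+(\alpha-S)\phi SX$, the $\xi$-component of \eqref{eq:Cod} reads
\begin{multline*}
(X\alpha)\eta(Y)-(Y\alpha)\eta(X)+g\big((\alpha\phi S+\alpha S\phi-2S\phi S)X,Y\big)\\
=2g(\phi X,Y)+2g(Y,AN)g(X,A\xi)-2g(X,AN)g(Y,A\xi).
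\end{multline*}
Taking $X,Y\in\cC$ gives \eqref{eq:Hopf}. Taking $X\in\cC$ and $Y=\xi$ gives \eqref{eq:da}. If $\alpha$ is constant, then $cs=0$ everywhere, and $M$ is connected.
\end{proof}

The only classification result that we use is that of contact hypersurfaces, see \cite{KS} and \cite[Section 7.8]{BS}: \emph{if $S\phi+\phi S$ is a nowhere vanishing multiple of $\phi$, then $M$ is congruent to an open part of one of the hypersurfaces {\rm(1)--(3)} of Theorem \ref{thm:1}.} It has the following known consequence.

\begin{theorem}[cf. {\cite[Theorem 2.7]{LTY}}]\label{thm:principal}
Let $M$ be a Hopf hypersurface with $\fA$-principal normal. Then $S|_{\cC}$ is nowhere invertible, and $M$ is congruent to an open part of one of the hypersurfaces {\rm(1)--(3)} of Theorem \ref{thm:1}.
\end{theorem}

\begin{proof}
Differentiating $AN=N$ gives $AS=S$ on $\cC$, and transposing gives $SA=S$. If $X\in\cC$ and $AX=X$, then $SJX=0$, and \eqref{eq:Hopf} applied to $JX$ gives $\alpha SX=2X$. Hence $\alpha\neq0$ and $S\phi+\phi S=(2/\alpha)\phi$.
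\end{proof}

\section{Canonical examples of Hopf hypersurfaces}\label{sect:3}

\begin{example}[{\cite[Sections 7.4 and 7.5]{BS}}]\label{ex:known}
The hypersurfaces (1)--(5) of Theorem \ref{thm:1} are homogeneous and Hopf. The normal is $\fA$-principal in (1)--(3) and $\fA$-isotropic in (4) and (5). With $r>0$ the radius of the tube, the principal curvatures are as follows.
$$
\begin{array}{|c|c|c|c|}
\hline
&\alpha&\text{values on }\cC&\text{multiplicities on }\cC\\ \hline
(1)&\sqrt2&0,\ \sqrt2&m-1,\ m-1\\
(2)&\sqrt2\coth(\sqrt2r)&0,\ \sqrt2\tanh(\sqrt2r)&m-1,\ m-1\\
(3)&\sqrt2\tanh(\sqrt2r)&0,\ \sqrt2\coth(\sqrt2r)&m-1,\ m-1\\
(4)&2&0,\ 1&2,\ 2m-4\\
(5)&2\coth(2r)&0,\ \tanh r,\ \coth r&2,\ m-2,\ m-2\\ \hline
\end{array}
$$
\end{example}

The remaining examples come from a plane $\Pi\subset\R^{2,m}$ spanned by two null vectors $u_1,u_2$. It is totally isotropic if $b(u_1,u_2)=0$, and Lorentzian otherwise. Since $\{z,\bar z\}^\perp$ is positive definite, $b(z,u)\neq0$ for every real null vector $u\neq0$. Thus
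\begin{equation}\label{eq:f}
f([z])=\frac{b(z,u_1)}{b(z,u_2)}
\end{equation}
is a nowhere vanishing holomorphic function on $Q^{m*}$.

\begin{example}\label{ex:curve}
Let $\Pi$ be totally isotropic. Then $u_1-tu_2$ is null for all $t\in\R$, so $f$ takes no real value. After changing the sign of $u_1$ if necessary, $f$ maps into the upper half-plane. We give this half-plane the metric $|d\tau|^2/(2\im\tau)^2$ and denote it by $\CC H^1(-4)$. For an embedded regular curve $\Gamma\subset\CC H^1(-4)$ put
$$
M_\Gamma=f^{-1}(\Gamma).
$$

The stabilizer of $\Pi$ is the parabolic subgroup that gives the horospherical decomposition $Q^{m*}\cong B_1\times\R\times H^{2m-3}$ of \cite{B23}. Here $B_1\cong\CC H^1(-4)$, and $H^{2m-3}$ is the Heisenberg group. The group $\R\ltimes H^{2m-3}$ acts on $\Pi$ by homotheties, so it preserves $f$. The factor $B_1$ is an orbit of $SL(\Pi)$, which acts on $f$ by M\"obius transformations. Therefore $f$ is the projection onto $B_1$, and $M_\Gamma$ is the canonical extension of $\Gamma$ in the sense of \cite{BT,DV}. If $\Gamma$ is complete and has constant geodesic curvature $\alpha\geq0$, then $M_\Gamma$ is Berndt's homogeneous hypersurface $M_\alpha$ \cite{B23}. These are Examples 3.6--3.10 of \cite{LTY}.
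\end{example}

\begin{example}\label{ex:star}
Let $\Pi$ be Lorentzian, and put
$$
M_*=\{\re f=0\}.
$$
This set depends only on $\Pi$, and $SO^o_{2,m}$ is transitive on Lorentzian planes. The choice $u_{1,2}=(1,0,\pm1,0,\dots,0)$ gives $M_*=\{|z_1|=|z_3|\}$, which contains $[(1,i\sqrt2,i,0,\dots,0)]$. The reflection in the third coordinate interchanges the two parts $\im f>0$ and $\im f<0$ of $M_*$.
\end{example}

To study these examples we use the following formulas, which hold on any real hypersurface. Choose a local lift $z$, let $A=A_z$, and put $w=N+\bar z$. By \eqref{eq:str}, for $X\in\cC$,
\begin{align}
dw(X)&=(AX)^{\cC}-SX+\big(\overline{b(X,N)}+i\theta(X)\big)w+2i\big(\im b(X,N)-\theta(X)\big)\bar z,\label{eq:dwX}\\
dw(\xi)&=-S\xi+i\bar w+i\theta(\xi)w-i\big(2\theta(\xi)+b(N,N)\big)\bar z .\label{eq:dwxi}
\end{align}
If $S\xi=\alpha\xi$, the first term in \eqref{eq:dwxi} is $i\alpha N=i\alpha(w-\bar z)$.

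\begin{proposition}\label{prop:ex}
The sets $M_\Gamma$ and $M_*$ are smooth hypersurfaces with $S\phi+\phi S=0$. On $M_\Gamma$ the normal is $\fA$-isotropic. On $M_*$ the function $c$ is positive and is not constant on any open set. For a suitable orientation the principal curvatures are as follows, where $k_\Gamma$ is the geodesic curvature of $\Gamma$.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\text{value on }M_\Gamma&k_\Gamma\circ f&0&1&-1\\ \hline
\text{multiplicity}&1&2&m-2&m-2\\ \hline\hline
\text{value on }M_*&c&-c&1&-1\\ \hline
\text{multiplicity}&2&1&m-2&m-2\\ \hline
\end{array}
$$
In each case the first value is $\alpha$, and multiplicities are added where values coincide.
\end{proposition}

\begin{proof}
Let $[z]$ lie in $M_\Gamma$ or $M_*$, so that $f([z])\notin\R$. The vector $u=u_1-fu_2$ satisfies
$$
b(z,u)=0,\qquad b(z,\bar u)=2i\,(\im f)\,b(z,u_2)\neq0,\qquad h(u,u)=-2(\re f)\,b(u_1,u_2)=0 .
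$$
Put $w=-\bar u/b(z,\bar u)$. These relations show that $N:=w-\bar z$ is a unit vector in $\{z,\bar z\}^\perp$, and that
\begin{equation}\label{eq:df}
df(X)=\frac{b(X,u)}{b(z,u_2)}=2i\,(\im f)\,\frac{\overline{b(z,u_2)}}{b(z,u_2)}\,h(X,N).
\end{equation}
Hence $f$ is a submersion at $[z]$, the set is a smooth hypersurface, and $\cC=\ker df=(\CC N)^\perp$. Replacing $z$ by $e^{i\vartheta}z$ multiplies the tangent vector $N$ by $e^{-2i\vartheta}$. So we may choose the local lift in such a way that $N$ is the unit normal.

The function $w$ takes values in $\Pi\otimes\CC=\CC w\oplus\CC\bar w$. Consider the splitting $\CC^{m+2}=\cC\oplus\CC N\oplus\CC z\oplus\CC\bar z$. By \eqref{eq:dwxi}, $dw(\xi)-i\bar w$ has no $z$-component, so it is a multiple of $w$. It follows that $S\xi$ has no $\cC$-component, that is $S\xi=\alpha\xi$, and that
\begin{equation}\label{eq:theta}
\alpha+2\theta(\xi)+b(N,N)=0,\qquad dw(\xi)=i\bar w+i(\alpha+\theta(\xi))w .
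\end{equation}
For $X\in\cC$ we have $du(X)=0$, so $dw(X)\in\CC w$, and \eqref{eq:dwX} gives $SX=(AX)^{\cC}$. Thus $S\phi+\phi S=0$. The eigenvalues of $S$ are $\pm1$ on $\cQ$ and, by \eqref{eq:AW}, $\pm c$ on $\CC W$.

Next, $b(N,N)=b(w,w)$ vanishes exactly when $b(u,u)=-2f\,b(u_1,u_2)$ does. So $c=0$ on $M_\Gamma$ and $c>0$ on $M_*$.

If $\Pi$ is totally isotropic, \eqref{eq:df} holds on all of $Q^{m*}$ and shows that $f$ is a Riemannian submersion. The fields $\xi$ and $N$ are the horizontal lifts of the unit tangent and the unit normal of $\Gamma$. Hence $\alpha=g(\bar\nabla_\xi\xi,N)=k_\Gamma\circ f$.

On $M_*$, \eqref{eq:theta} shows that $\beta=b(w,w)\neq0$ is real and that $\xi\beta=2i(\alpha+\theta(\xi))\beta$. Therefore $\theta(\xi)=-\alpha$, and then $\alpha=\beta=\pm c$. If $c$ were constant on an open set, Lemma \ref{lem:Hopf} would give $c=1$ there. This contradicts Theorem \ref{thm:principal}, since $S|_{\cC}$ is invertible.
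\end{proof}

\section{Parallel hypersurfaces, Cartan's formulas and rigidity}\label{sect:4}

\subsection{Parallel hypersurfaces of a Hopf hypersurface}\label{sect:4.1}~

Let $A$ be adapted. By \eqref{eq:R}, the normal Jacobi operator on $TM$ is
$$
\bar R_NX=\bar R(X,N)N=-X-3\eta(X)\xi-cAX+g(X,AN)AN+g(X,A\xi)A\xi .
$$
Put $\Lambda=\sqrt{-\bar R_N}$ and $\Phi_r(p)=\exp_p(rN_p)$. Up to parallel translation along the normal geodesics, the Jacobi equation gives
\begin{equation}\label{eq:Jac}
d\Phi_r=\cosh(r\Lambda)-\frac{\sinh(r\Lambda)}{\Lambda}\,S ,
\end{equation}
where the quotient equals $r$ on $\ker\Lambda$.

If $c=0$, then $\Lambda$ equals $2$, $0$, $1$ on $\R\xi$, $\CC AN$, $\cQ$, respectively. If $0<c<1$, write $c=\cos2t$ and $s=\sin2t$ with $0<t<\pi/4$, and put $V=W/s$. Then
\begin{equation}\label{eq:frame}
AN=cN+sV,\quad AV=sN-cV,\quad A\xi=-c\xi+sJV,\quad AJV=s\xi+cJV .
\end{equation}
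Hence $\Lambda^2=I+cA$ on $\cQ$, and
\begin{equation}\label{eq:Lam}
\Lambda^2V=0,\qquad\Lambda^2\xi=2(1+s^2)\xi+2cs\,JV,\qquad\Lambda^2JV=2cs\,\xi+2c^2JV .
\end{equation}
So $\ker\Lambda=\R V$, and the other eigenvalues of $\Lambda$ are $\sqrt2\cos t$, $\sqrt2\sin t$ and $\sqrt2(\cos t\pm\sin t)$.

Let $\delta(r)$ be the determinant of \eqref{eq:Jac}. It is analytic in $r$, with $\delta(0)=1$, and the mean curvature of $\Phi_r(M)$ is $-\delta'/\delta$. So if $M$ is isoparametric, the function $\delta:\R\to\R$ is the same at all points of $M$.

\begin{proposition}\label{prop:sing}
An isoparametric Hopf hypersurface has either $\fA$-principal normal or $\fA$-isotropic normal.
\end{proposition}

\begin{proof}
Suppose not, and restrict to a connected open set on which $0<c<1$.

\smallskip
{\bf Case 1}: $t$ is not constant.
Let $S_0$ be the compression of $S$ to $V^\perp\subset TM$, and let $\Lambda_0=\Lambda|_{V^\perp}$. The row of \eqref{eq:Jac} corresponding to $V$ is $g(V-rSV,\cdot)$. Expanding along it gives $\delta(r)=\delta_0(r)+r\delta_1(r)$, where
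$$
\delta_0(r)=\det\big(\cosh(r\Lambda_0)-\Lambda_0^{-1}\sinh(r\Lambda_0)S_0\big).
$$
Both $\delta_0$ and $\delta_1$ are finite linear combinations of the functions $e^{\sqrt2(j\cos t+k\sin t)r}$ with $j,k\in\mathbb Z$. The functions $e^{\kappa r}$ and $re^{\kappa r}$, $\kappa\in\R$, are linearly independent, so $\delta_0$ is also the same at all points.

For fixed $\kappa\neq0$, only countably many $t$ satisfy $\sqrt2(j\cos t+k\sin t)=\kappa$ for some integers $j,k$. Since $t$ takes uncountably many values, $e^{\kappa r}$ does not occur in $\delta_0$. Therefore $\delta_0\equiv1$.

It follows that the symmetric operator $\Lambda_0\coth(r\Lambda_0)-S_0$ is invertible for all $r\neq0$. It is positive definite for small $r>0$, hence for all $r>0$. Likewise it is negative definite for all $r<0$. Letting $r\to\pm\infty$ gives $\Lambda_0-S_0\geq0$ and $\Lambda_0+S_0\geq0$. Moreover,
$$
\tr\big((\Lambda_0-S_0)(\Lambda_0+S_0)\big)=\tr\Lambda_0^2-\tr S_0^2=(\log\delta_0)''(0)=0 .
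$$
A product of two positive semidefinite operators vanishes if its trace does. Adding this product to its transpose gives $\Lambda_0^2=S_0^2$. Thus $\Lambda^2\xi=\alpha^2\xi$, which contradicts \eqref{eq:Lam}.

\smallskip
{\bf Case 2}: $t$ is constant.
By \eqref{eq:dc}, $SV=0$. Applying \eqref{eq:Hopf} to $V$ shows that $\alpha\neq0$ and $SJV=\mu JV$ with $\mu=2c^2/\alpha$. By \eqref{eq:da},
\begin{equation}\label{eq:Vmu}
V\mu=-s\mu^2/c\neq0 .
\end{equation}
Differentiating $sV=AN-cN$ gives $s\bar\nabla_XV=q(X)A\xi-ASX+cSX$. With \eqref{eq:frame} and \eqref{eq:dc} this yields $g(\nabla_{JV}V,JV)=q(JV)=-2s\mu/c$. Hence
$$
g\big((\nabla_VS)JV-(\nabla_{JV}S)V,JV\big)=V\mu+\mu\,g(\nabla_{JV}V,JV)=-3s\mu^2/c .
$$
By \eqref{eq:Cod} and \eqref{eq:frame}, the left side equals $-2cs$. So $\mu^2=2c^2/3$ is constant, which contradicts \eqref{eq:Vmu}.
\end{proof}

\subsection{Cartan's formulas for Hopf hypersurfaces with $\fA$-isotropic normal}\label{sect:4.2}~

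In this subsection $M$ is a Hopf hypersurface with $\fA$-isotropic normal. By \eqref{eq:ker}, the bundle $\cQ$ is $S$-invariant. Its real rank is $2n$, where $n=m-2$. \emph{We assume that the eigenvalues of $S|_{\cQ}$ are constant, but not that $\alpha$ is constant.} Let $\sigma(\cQ)$ be the set of these eigenvalues, and let $V_\lambda\subset\cQ$ be the eigenbundles. We write $e_1,\dots,e_{2n}$ for an orthonormal basis of $\cQ$ with $Se_i=\mu_ie_i$.

Let $D$ be the connection on $\cQ$ obtained from $\bar\nabla$ by projection. Then $DJ=0$ and $D_ZA=q(Z)JA$. As $L$ runs through $\{I,J,A,JA\}$, the vectors $LN$ form an orthonormal frame of the complement of $\cQ$ in $TQ^{m*}$. For sections $X,Y$ of $\cQ$ we have
\begin{equation}\label{eq:second}
(\bar\nabla_X(LN))^{\cQ}=-LSX,\qquad\bar\nabla_XY=D_XY+\sum_Lg(LSX,Y)\,LN .
\end{equation}
If $X$ and $Y$ are sections of $V_\lambda$ and $V_\mu$, and $Z\in TM$, then
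\begin{equation}\label{eq:basic}
g((D_ZS)X,Y)=(\lambda-\mu)\,g(D_ZX,Y).
\end{equation}

\begin{lemma}\label{lem:Cod}
The tensor $T(X,Y,Z)=g((D_XS)Y,Z)$ on $\cQ$ is totally symmetric. Moreover, on $\cQ$,
\begin{equation}\label{eq:Ric}
D_\xi S=\tfrac\alpha2(JS-SJ),\qquad D_{AN}S=SAS-A\quad\text{for every }A\in\fA .
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ preserves $\cQ$ and its complement, $(D_ZS)X=((\nabla_ZS)X)^{\cQ}$ for $X\in\cQ$. So the symmetry of $T$ follows from \eqref{eq:Cod}. By \eqref{eq:Cod}, \eqref{eq:ker} and \eqref{eq:second},
\begin{align*}
(D_\xi S)X&=((\nabla_XS)\xi)^{\cQ}-JX=(\alpha JS-SJS-J)X,\\
(D_{AN}S)X&=((\nabla_XS)AN)^{\cQ}-AX=(SAS-A)X .
\end{align*}
It remains to use \eqref{eq:Hopf} in the first line.
\end{proof}

For constant $\alpha$, the next formula is due to Li, Tamaru and Yao \cite[Lemma 4.7]{LTY}. We need it for variable $\alpha$, so we include a version of their proof.

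\begin{lemma}\label{lem:Cartan}
For unit vectors $X,Y\in\cQ$ put
$$
K(X,Y)=1+2g(JX,Y)^2-2|b(X,Y)|^2+\re\big(b(X,X)\overline{b(Y,Y)}\big).
$$
Then every unit vector $X\in V_\lambda$ satisfies
\begin{equation}\label{eq:Cartan}
\sum_{\mu_i\neq\lambda}\frac{\lambda\mu_i-1}{\lambda-\mu_i}\,K(X,e_i)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be unit sections of $V_\lambda$ and $V_\mu$, with $\mu\neq\lambda$. Put
$$
a=g(JX,Y),\qquad\rho=\re\big(b(X,X)\overline{b(Y,Y)}\big),\qquad
\Sigma=\sum_{\mu_i\neq\lambda,\mu}\frac{T(X,Y,e_i)^2}{(\lambda-\mu_i)(\mu-\mu_i)} .
$$
We compute the curvature $R^D$ of $D$ in two ways. By \eqref{eq:second}, \eqref{eq:R} and \eqref{eq:b},
\begin{equation}\label{eq:RD1}
\begin{aligned}
g(R^D(X,Y)Y,X)&=g(\bar R(X,Y)Y,X)\\
&\qquad+\lambda\mu\sum_L\big(g(LX,X)g(LY,Y)-g(LX,Y)g(LY,X)\big)\\
&=(\lambda\mu-1)\big(1+\rho-|b(X,Y)|^2\big)+(\lambda\mu-3)a^2 .
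\end{aligned}
\end{equation}

By \eqref{eq:basic} and symmetry, $T$ vanishes whenever two of its arguments lie in the same eigenspace. Hence $D_XY\perp V_\lambda$, $D_YX\perp V_\mu$ and $D_YY\in V_\mu$. The first relation holds for every section of $V_\mu$ in place of $Y$, in particular for $D_YY$. Using \eqref{eq:basic} again, we obtain
$$
g(D_XD_YY,X)=0,\qquad-g(D_YD_XY,X)=g(D_XY,D_YX)=\Sigma,
$$
$$
T(D_XY-D_YX,X,Y)=(\lambda-\mu)\Sigma .
$$
By \eqref{eq:second},
$$
[X,Y]=D_XY-D_YX-(\lambda+\mu)a\,\xi+(\lambda-\mu)\big(g(AX,Y)AN+g(JAX,Y)JAN\big).
$$
Therefore \eqref{eq:Ric}, applied to $A$ and to $JA$, gives
$$
-g(D_{[X,Y]}Y,X)=\frac{g((D_{[X,Y]}S)X,Y)}{\lambda-\mu}
=\Sigma-\frac\alpha2(\lambda+\mu)a^2+(\lambda\mu-1)|b(X,Y)|^2 .
$$
By \eqref{eq:Hopf}, $\frac\alpha2(\lambda+\mu)a=(\lambda\mu+1)a$. Altogether,
$$
g(R^D(X,Y)Y,X)=2\Sigma-(\lambda\mu+1)a^2+(\lambda\mu-1)|b(X,Y)|^2 .
$$
Comparison with \eqref{eq:RD1} yields $2\Sigma=(\lambda\mu-1)K(X,Y)$. So the left side of \eqref{eq:Cartan} equals
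$$
2\sum\frac{T(X,e_j,e_i)^2}{(\lambda-\mu_j)(\lambda-\mu_i)(\mu_j-\mu_i)},
$$
summed over all $i,j$ for which $\lambda,\mu_i,\mu_j$ are distinct. The summand is antisymmetric in $i$ and $j$, so the sum vanishes.
\end{proof}

We now remove the terms involving $b$. The first assertion below is \cite[Lemma 4.5]{LTY}. The new point is to differentiate it once more in the direction $AN$.

\begin{lemma}\label{lem:cancel}
Let $\lambda\in\sigma(\cQ)$, $\lambda\neq\pm1$. Then $AV_\lambda\perp V_\lambda$ for all $A\in\fA$, and every unit vector $X\in V_\lambda$ satisfies
\begin{equation}\label{eq:new}
\sum_{\mu_i\neq\lambda}\frac{\lambda\mu_i-1}{\lambda-\mu_i}\,g(AX,e_i)^2=0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:Berndt}
\sum_{\mu_i\neq\lambda}\frac{\lambda\mu_i-1}{\lambda-\mu_i}\big(1+2g(JX,e_i)^2\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $X$ and $A$ to local sections of $V_\lambda$ and $\fA$. By \eqref{eq:basic} and \eqref{eq:Ric},
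\begin{equation}\label{eq:DAN}
(\lambda-\mu_i)\,g(D_{AN}X,e_i)=(\lambda\mu_i-1)\,g(AX,e_i).
\end{equation}
Taking $\mu_i=\lambda$ shows that $AX\perp V_\lambda$ for every $A\in\fA$. In particular $g(AX,X)$ and $g(JAX,X)$ vanish identically. Differentiating the first of these in the direction $AN$ gives
$$
0=q(AN)\,g(JAX,X)+2g(D_{AN}X,AX)=2\sum_{\mu_i\neq\lambda}g(D_{AN}X,e_i)\,g(AX,e_i).
$$
With \eqref{eq:DAN} this proves \eqref{eq:new}. By \eqref{eq:new} for $A$ and for $JA$, the terms $|b(X,e_i)|^2$ contribute zero to \eqref{eq:Cartan}. Since also $b(X,X)=0$, we obtain \eqref{eq:Berndt}.
\end{proof}

The next two propositions determine $S|_{\cQ}$.

\begin{proposition}\label{prop:no}
Suppose that $-1\notin\sigma(\cQ)$. Then either $\sigma(\cQ)=\{1\}$, or $\sigma(\cQ)=\{\lambda,1/\lambda\}$ with $\lambda\neq0,\pm1$. In the second case $J$ preserves the two eigenspaces, and every $A\in\fA$ interchanges them.
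\end{proposition}

\begin{proof}
Assume that $\sigma(\cQ)\neq\{1\}$. Put $x_\mu=(\mu-1)/(\mu+1)$, and choose $\lambda\in\sigma(\cQ)$ with $|x_\lambda|$ maximal. Then $\lambda\neq\pm1$. For every other $\mu\in\sigma(\cQ)$,
$$
\frac{\lambda\mu-1}{\lambda-\mu}=\frac{x_\lambda+x_\mu}{x_\lambda-x_\mu}=\frac{x_\lambda^2-x_\mu^2}{(x_\lambda-x_\mu)^2}\geq0 .
$$
So \eqref{eq:Berndt} forces $\lambda\mu=1$ for all such $\mu$. There is at least one such $\mu$, because $AV_\lambda\perp V_\lambda$. By Lemma \ref{lem:cancel}, every element of $\fA$ interchanges $V_\lambda$ and $V_{1/\lambda}$. Hence $J=(JA)A$ preserves both.
\end{proof}

\begin{proposition}\label{prop:yes}
Suppose that $-1\in\sigma(\cQ)$ and $JV_{-1}\subset V_1$. Then at each point there is $A\in\fA$ such that
\begin{equation}\label{eq:SA}
SX=(AX)^{\cC}\qquad\text{for all }X\in\cC .
\end{equation}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ span $V_{-1}$. Since $JV_{-1}\perp V_{-1}$, we have $1\leq k\leq n$. Put
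$$
b_{ij}=b(e_i,e_j),\qquad\tau=\sum_{j\leq k}b_{jj},\qquad B=\sum_{i,j\leq k}|b_{ij}|^2 .
$$
Then $|b_{jj}|\leq1$, so $|\tau|\leq k$. The operators $A$ and $JA$ are trace-free isometries of $\cQ$. So \eqref{eq:b} gives $\sum_{i\leq2n}|b_{ij}|^2=2$ and $\sum_{i>k}b_{ii}=-\tau$.

For $\lambda=-1$ all the fractions in \eqref{eq:Cartan} equal $1$. Taking $X=e_j$ with $j\leq k$, we get
$$
(2n-k)+2-2\Big(2-\sum_{i\leq k}|b_{ij}|^2\Big)-\re(b_{jj}\bar\tau)=0 .
$$
Summing over $j\leq k$ gives
\begin{equation}\label{eq:count}
|\tau|^2=k(2n-k-2)+2B .
\end{equation}
If $k<n$, then $k^2\geq|\tau|^2\geq k^2+2B$. This forces both $B=0$ and $|\tau|=k$, which is impossible. Hence $k=n$ and $\cQ=V_{-1}\oplus JV_{-1}$.

Since $|b(Je_i,e_j)|=|b_{ij}|$, it follows that $B=n$, and \eqref{eq:count} gives $|\tau|=n$. So $b_{11},\dots,b_{nn}$ are all equal to one complex number of modulus one. After rotating $A$ we may assume that this number is $-1$. Then $Ae_j=-e_j$ and $AJe_j=Je_j$ for $j\leq n$, so $S=A$ on $\cQ$. On $\CC AN$ both sides of \eqref{eq:SA} vanish.
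\end{proof}

\subsection{Integration of the structure equations}\label{sect:4.3}~

In this subsection we make no assumption on $c$ or on $\alpha$.

\begin{proposition}\label{prop:int}
Let $M$ be a Hopf hypersurface such that \eqref{eq:SA} holds at each point for some $A\in\fA$. Then one of the following holds:
\begin{enumerate}
\item[(1)] there is a totally isotropic plane $\Pi$ whose function \eqref{eq:f} has constant rank one on $M$, so that $M$ is locally an open part of some $M_\Gamma$;
\item[(2)] $M$ is congruent to an open part of $M_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cQ\neq0$, compression to $\cC$ is an injective bundle map on the vector bundle spanned by $\fA$. So $A$ is unique and smooth. Choose a local lift $z$ with $A_z=A$; it is unique up to sign. Put $w=N+\bar z$. By \eqref{eq:dwX} and \eqref{eq:dwxi},
\begin{equation}\label{eq:dw}
dw=i\eta\,\bar w+\omega\,w+\psi\,\bar z
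\end{equation}
for complex $1$-forms $\omega$ and $\psi$, and $\psi$ is purely imaginary on $\cC$.

We claim that $\psi=0$. Fix $p\in M$, and let $\pi$ be the $h$-orthogonal projection of $\CC^{m+2}$ onto $\cQ_p$. At $p$ it annihilates $z,\bar z,N,\bar N$. So it annihilates $w$ and $\bar w$, and by \eqref{eq:dw} also the values of $dw$ and $d\bar w$. On the other hand, $\pi(d\bar z(X))=A\pi X$. Applying $\pi$ to the exterior derivative of \eqref{eq:dw} therefore gives
$$
\psi(X)\,A\pi Y=\psi(Y)\,A\pi X,\qquad X,Y\in T_pM .
$$
Take $0\neq X\in\cQ_p$. The choice $Y=JX$ gives $\psi(JX)=-i\psi(X)$. As $\psi(X)$ and $\psi(JX)$ are both purely imaginary, $\psi(X)=0$. Then $\psi(Y)=0$ for all $Y$, which proves the claim.

We have $b(z,w)=-1$ and $b(z,\bar w)=0$, so $w$ and $\bar w$ are linearly independent. By \eqref{eq:dw} their span is constant on $M$. It is the complexification of the real plane $\Pi$ spanned by $\re w$ and $\im w$. Since $h(w,w)=0$, the Gram matrix of these two vectors is trace-free. Hence $\Pi$ is totally isotropic or Lorentzian.

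Choose a null basis $u_1,u_2$ of $\Pi$, and define $f$ by \eqref{eq:f}. The vectors $\bar w$ and $u=u_1-fu_2$ are proportional, since each spans the kernel of $b(z,\cdot)$ on $\Pi\otimes\CC$. If $\Pi$ is Lorentzian, then $h(u,u)=0$ gives $\re f=0$ on $M$, and (2) holds. If $\Pi$ is totally isotropic, note that $df(X)=b(X,u)/b(z,u_2)$ is a nonzero multiple of $b(X,\bar w)=h(X,N)$. So the kernel of $df$ on $TM$ is $\cC$, and (1) holds.
\end{proof}

\section{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sect:5}

\subsection{The proof of Theorem \ref{thm:1}}~

By Section \ref{sect:3}, the hypersurfaces (1)--(6) are Hopf and have constant principal curvatures.

Conversely, let $M$ be Hopf with constant principal curvatures. Then $\alpha$ is constant, and we choose $N$ so that $\alpha\geq0$. By Lemma \ref{lem:Hopf}, the normal is $\fA$-principal or $\fA$-isotropic. In the first case Theorem \ref{thm:principal} gives (1)--(3). In the second case Subsection \ref{sect:4.2} applies, and by Proposition \ref{prop:no} there are three possibilities.

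\smallskip
{\bf Case 1}: $-1\in\sigma(\cQ)$.
For $X\in V_{-1}$, equation \eqref{eq:Hopf} reads $(\alpha+2)(SJX-JX)=0$. Hence $JV_{-1}\subset V_1$, and Propositions \ref{prop:yes} and \ref{prop:int} apply. Since $c>0$ on $M_*$, alternative (1) of Proposition \ref{prop:int} holds. By Proposition \ref{prop:ex}, $f$ maps small open subsets of $M$ onto arcs of constant geodesic curvature $\alpha$. As $M$ is connected, these arcs lie on a single complete curve of that curvature. So $M$ is an open part of $M_\alpha$, which is (6).

\smallskip
{\bf Case 2}: $\sigma(\cQ)=\{1\}$.
By \eqref{eq:Hopf}, $\alpha=2$. Thus $S=\Lambda$, and \eqref{eq:Jac} becomes $d\Phi_r=e^{-r\Lambda}$. For $r\geq0$ the map $\Phi_r$ does not increase the length of curves in $M$. So any two normal geodesic rays stay at bounded distance, and they all converge to one $\fA$-isotropic point at infinity. The Busemann function of that point has gradient $-N$ along $M$, so it is constant on $M$. This is (4).

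\smallskip
{\bf Case 3}: $\sigma(\cQ)=\{\lambda,1/\lambda\}$ with $\lambda\neq\pm1$.
Both eigenspaces are complex and have real dimension $m-2$, so $m=2k$. By \eqref{eq:Hopf}, $\alpha=\lambda+1/\lambda$. We may therefore write $\lambda=\tanh r_0$ and $\alpha=2\coth2r_0$ with $r_0>0$. By \eqref{eq:Jac}, $d\Phi_r$ acts on $V_\lambda$, $\CC AN$, $V_{1/\lambda}$ and $\R\xi$ by the factors
$$
\frac{\cosh(r_0-r)}{\cosh r_0},\qquad1,\qquad\frac{\sinh(r_0-r)}{\sinh r_0},\qquad\frac{\sinh2(r_0-r)}{\sinh2r_0}.
$$
So $\Phi_{r_0}$ is locally a submersion onto a submanifold $F$, whose tangent spaces are parallel translates of $V_\lambda\oplus\CC AN$.

The velocities at $r_0$ of the normal geodesics define an immersion of $M$ into the unit normal bundle of $F$. Both have dimension $2m-1$, so the image is open. The first two factors above have zero derivative at $r_0$. Hence the shape operator of $F$ vanishes for an open set of unit normals at each point, and $F$ is totally geodesic.

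By Lemma \ref{lem:cancel}, $b$ vanishes on the complex $k$-dimensional space $V_\lambda\oplus\CC AN$. Since $J$ and $\fA$ are parallel, the same holds for $T_{[z]}F$. So $F$ is an open part of the totally geodesic
$$
\mathbb P(\CC z\oplus T_{[z]}F)\cap Q^{m*}=\CC H^k .
$$
As $M$ is connected, this $\CC H^k$ is the same for all points of $M$. Thus $M$ is an open part of the tube of radius $r_0$ around it, which is (5).

\smallskip
The last assertion of the theorem follows from the tables in Section \ref{sect:3}. \qed

\subsection{The proof of Theorem \ref{thm:2}}~

By Proposition \ref{prop:sing} and Theorem \ref{thm:principal}, we may assume that the normal is $\fA$-isotropic. By \eqref{eq:ker}, $S$ vanishes on $\CC AN$ and preserves $\cQ$. Let $\mu_1\leq\dots\leq\mu_{2m-4}$ be its eigenvalues on $\cQ$; they are continuous functions. With $x=\coth r$, formula \eqref{eq:Jac} gives
$$
\delta(r)=(\sinh r)^{2m-2}\,(x^2-\alpha x+1)\prod_{i=1}^{2m-4}(x-\mu_i).
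$$
The polynomial in $x$ on the right is therefore the same at all points of $M$. So $\alpha$ and the $\mu_i$ take only finitely many values, and they are constant by continuity. Now Theorem \ref{thm:1} applies. \qed

\subsection{The proof of Theorem \ref{thm:3}}~

One implication is Proposition \ref{prop:ex}. Conversely, assume that $S\phi+\phi S=0$. Then $\phi S\xi=0$, so $M$ is Hopf, and \eqref{eq:Hopf} becomes
\begin{equation}\label{eq:S2}
S^2=I-s^2P\quad\text{on }\cC .
\end{equation}
By Proposition \ref{prop:int}, it suffices to show that at each point \eqref{eq:SA} holds for some $A\in\fA$. The set of such points is closed, because $\fA$ has compact fibers. By \eqref{eq:S2} and Theorem \ref{thm:principal}, the set $\{c=1\}$ has empty interior. So it is enough to treat open sets of the following two kinds.

\smallskip
{\bf Case 1}: $c\equiv0$.
On $\cQ$ we have $S^2=I$ and $SJ=-JS$. Hence $\sigma(\cQ)=\{1,-1\}$ and $JV_{-1}=V_1$, and Proposition \ref{prop:yes} gives \eqref{eq:SA}.

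\smallskip
{\bf Case 2}: $0<c<1$.
Choose a local section $A$ of $\fA$. By \eqref{eq:S2}, the spaces $\cQ$ and $\CC W$ are the eigenspaces of $S^2|_{\cC}$ for $1$ and $c^2$. So $S$ preserves both, and $SW=\kappa W$ for a complex function $\kappa$ with $|\kappa|=c$.

Let $D$ again be the induced connection on $\cQ$. Differentiating $W=AN-\zeta N$ gives $(\nabla_XW)^{\cQ}=-(A-\zeta)SX$ for $X\in\cQ$. The $\cQ$-component of \eqref{eq:Cod} for the pair $(W,X)$ then gives
$$
D_WS=(S-\kappa)(A-\zeta)S-s^2A=\big(SAS+\kappa\zeta S-s^2A\big)-\big(\kappa AS+\bar\zeta I\big)\quad\text{on }\cQ .
$$
Since $S$ is complex antilinear and $DJ=0$, the left side is antilinear. On the right, the first bracket is antilinear and the second is complex linear. Hence $\kappa AS=-\bar\zeta I$. This means that $S=A'$ on $\cQ$, where
$$
A'=-(\zeta/\bar\kappa)A\in\fA .
$$
Finally, \eqref{eq:AW} gives $(A'W)^{\cC}=(c^2/\bar\kappa)W=\kappa W=SW$. By antilinearity, \eqref{eq:SA} holds for $A'$ on all of $\cC$. \qed

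\end{document}
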